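\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ter}[thm]{Terminology}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
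\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gsk}{\mathbf K_+}
\newcommand{\ggk}{\mathbf K}
\newcommand{\dia}{\mu\VF^{\diamond}}
\newcommand{\RVdb}{\mu\RV^{\mathrm{db}}}
\newcommand{\Ct}{\C(\!(t)\!)}
\newcommand{\mi}{\smallsetminus}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\jcb}{Jcb}
\DeclareMathOperator{\Sy}{Sy}

\begin{document}

\title{Bounded integral and change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which changes of variables are respected by the bounded integral of Forey and Yin. It is a complete invariant of bounded clopen definable sets up to measure-preserving diffeomorphism, provided that its defining relations are enlarged; we show that the original ones do not suffice. All measure-preserving definable maps, in particular all homeomorphisms, preserve it up to multiplication by open discs and projective spaces. The projective spaces cannot be dropped: over $\Ct$, a measure-preserving homeomorphism that is a diffeomorphism outside one point can change the integral.
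\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The integration theory of Hrushovski and Kazhdan \cite{HK} comes in two versions. One ignores volume, and the other ignores sets of lower dimension. Forey and Yin \cite{FY} introduced a common refinement, the \emph{bounded integral}, in order to complete the construction of the motivic Milnor fiber in \cite{HL}; it is also used in \cite{FiY}. The purpose of this paper is to identify the target of this integral and the maps under which it is invariant.

We consider definable sets in an algebraically closed valued field of equicharacteristic zero, over a subfield $K$. The case to keep in mind is $K=\Ct$. The objects of the category $\dia[n]$ are the \emph{proper invariant} ones: bounded clopen sets in $n$ valued field variables, carrying a locally constant $\Gamma$-valued volume form. The main theorem of \cite{FY} (Theorem~7.26 there; we follow the numbering of the arXiv version) asserts that pulling back along $\rv$ yields an isomorphism
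\begin{equation}\label{eq:FY}
\int^\diamond:\ggk\dia[*]\longrightarrow \ggk\RVdb[*]/(\mathbf P_\Gamma).
\end{equation}
Here $\RVdb[*]$ consists of the doubly bounded sets in $\RV$, and the generator $\mathbf P_\gamma$ records the partition of the open unit disc $\MM$ into a disc of definable radius $\gamma$ and the annulus around it.

The morphisms of $\dia[n]$ are only the compositions of \emph{relatively unary} measure-preserving homeomorphisms, that is, of maps that move one valued field coordinate. Forey and Yin observe that one would rather admit all measure-preserving definable homeomorphisms. They suspect that these are not all such compositions, but give no example \cite[Remark~6.36]{FY}.

Our first result shows that the integral classifies proper invariant objects up to diffeomorphism. It also corrects the right-hand side of \eqref{eq:FY}. When a family of discs is cut into smaller discs and annuli, the radius of the cut must be allowed to vary with the disc. We write $\sim_n$ for the resulting congruence (Definition~\ref{def:blowup}) and $\mathbf J$ for the corresponding ideal.

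\begin{thmA}
For every $n$ there is a canonical isomorphism of semigroups
\[
\int_+^\diamond:\gsk\dia[n]\longrightarrow\gsk\RVdb[n]/{\sim_n},
\]
and hence $\ggk\dia[*]\cong\ggk\RVdb[*]/\mathbf J$. Every measure-preserving definable diffeomorphism between objects of $\dia[n]$ is a morphism, and isomorphic objects are related by such a diffeomorphism. If the valuation of $K$ is nontrivial then $\mathbf J$ is strictly larger than $(\mathbf P_\Gamma)$, already in degree two.
\end{thmA}

Next we remove all regularity assumptions on the maps. Recall that the morphisms of the Hrushovski-Kazhdan category $\mu\VF[n]$ are the measure-preserving definable bijections between complements of sets of smaller dimension. Projective space over the valued field, with its standard measure, is the proper invariant object
\[
\PP^{a-1}(\VF)=\bigsqcup_{i=1}^a\MM^{i-1}\times\OO^{a-i}.
\]

\begin{thmB}
For objects $\bA$, $\bB$ of $\dia[n]$ the following are equivalent.
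\begin{enumerate}
\item For some $r$, the objects $\bA\times\MM^r$ and $\bB\times\MM^r$ are isomorphic in $\mu\VF[n+r]$.
\item For some finite product $\Pi$ of copies of $\MM$ and projective spaces, there is a measure-preserving definable diffeomorphism $\bA\times\Pi\to\bB\times\Pi$.
\end{enumerate}
\end{thmB}

Thus, once the open unit disc and the projective spaces are inverted, the isomorphism of Theorem~A holds with all measure-preserving definable homeomorphisms as morphisms. One would like to know whether it holds without localization. It does not.

\begin{thmC}
\leavevmode
\begin{enumerate}
\item Over every $K$ there is a measure-preserving definable homeomorphism of $\MM^2$ that is not a morphism of $\dia[2]$.
\item Over $K=\Ct$ there are bounded clopen definable sets $A_1,A_2\subseteq\VF^n$, for some $n$, and a measure-preserving definable homeomorphism $A_1\to A_2$ that is a diffeomorphism outside one point, such that $\int^\diamond[A_1]\ne\int^\diamond[A_2]$. The integrals remain different after the open and closed unit discs are inverted.
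\end{enumerate}
\end{thmC}

So homeomorphisms lead to a proper quotient of the ring of Theorem~A. We describe that quotient only after localization.

Let us indicate what is taken from earlier work. The plan of the proof of Theorem~A (one variable, then two, then unary maps) and the use of averages as centers come from \cite{HK,Yin,FY}. Stout and Vermeulen \cite{SV} have extended the two integrals of \cite{HK} to Hensel minimal fields, leaving the bounded integral aside. The ring of motivic volumes is studied in \cite{HK2} with rational coefficients, whereas Theorem~B is a statement about semirings. Classes of projective spaces are the familiar denominators of motivic integration \cite{DL}, and they do not occur for gauge forms on quasi-compact smooth rigid varieties \cite{LS}. For Theorem~C(2) we use an isomorphism of permutation modules due to Ganz, and we adapt his way of deriving relations from it; we follow the account of Becerra and Lupercio \cite[\S~2]{BL}. The invariant that detects our example imitates the Bia{\l}ynicki-Birula formula. It is related in spirit to Yasuda's lift of the motivic Serre invariant \cite{Ya}.

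In \S~\ref{sec:tech} we collect the facts about definable sets that we need. Lifting and contraction are treated in \S~\ref{sec:lift}. Theorems~A, B and C are proved in \S~\ref{sec:int}, \S~\ref{sec:all} and \S~\ref{sec:ex}, respectively.

\section{Technicalities}\label{sec:tech}

\subsection{Setting and notation}

We work in a saturated model of $\mathrm{ACVF}(0,0)$, with valued field $\VF$, residue field $\Bbbk$, value group $\Gamma$ and $\RV=\VF^\times/(1+\MM)$. Definable means definable over a small subfield $K$, on which the valuation may be trivial. The valuation is written $v$ on both $\VF$ and $\RV$. We put $\MM_\gamma=\{x: v(x)>\gamma\}$ and $t^\sharp=\rv^{-1}(t)$ for $t\in\RV^n$. A \emph{disc} of radius $\gamma\in\Gamma$ is a set $a+\MM_\gamma$, and a \emph{polydisc} of radius $\gamma$ is a set $(a+\MM_\gamma^n)\times\{t\}\subseteq\VF^n\times\RV^m$. A set is \emph{bounded} if the valuations of its coordinates are bounded below, and \emph{doubly bounded} if they are also bounded above.

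\begin{ter}
The sort $\RV$ has the discrete topology. A definable set $A\subseteq\VF^n\times\RV^m$ is \emph{proper invariant} if it is clopen, its projection to $\VF^n$ is bounded, and its projection to $\RV^m$ is doubly bounded. A \emph{proper invariant pair} $\bA=(A,\omega)$ has in addition a locally constant definable function $\omega:A\to\Gamma$, which is omitted when it is zero. By \cite[Lemmas~6.5, 6.7, 6.8]{FY} these notions agree with those of that paper, and its proper covariant homeomorphisms are just the definable homeomorphisms between such sets.

The fibers of $A\to\VF^n$ are its \emph{$\RV$-fibers}. The objects of $\dia[n]$ are the proper invariant pairs whose $\RV$-fibers are finite. A map $F:(A,\omega)\to(B,\sigma)$ is \emph{measure-preserving} if $\omega=\sigma\circ F+v(\jcb F)$ outside a set of dimension less than $n$. It is \emph{relatively unary} if $n-1$ of the $\VF$-coordinates of $F(z)$ are $n-1$ of the $\VF$-coordinates of $z$, in the same order. A morphism of $\dia[n]$ is a composition of relatively unary measure-preserving definable homeomorphisms between objects. A \emph{diffeomorphism} is a definable homeomorphism that, together with its inverse, is strictly differentiable in the $\VF$-coordinates.
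\end{ter}

We use the following standard facts; see \cite[\S~3]{HK} and \cite[\S\S~2, 3]{FY}.

\begin{itemize}
\item[(F1)] (Quantifier elimination.) For $a\in\VF^n$, the $a$-definable elements of $\VF$ form the henselization of $K(a)$, and those of $\RV$ form $\rv(K(a)^\times)$. An $a$-definable set in $\RV$ is definable from elements of the latter group. On a set $U\subseteq\RV^m$, a definable function to $\Gamma$ is piecewise $\Q$-affine in $v(u)$. If it has the form $v\circ\rho$ with $\rho:U\to\RV$ definable, we call it \emph{integral}; it is then piecewise $\Z$-affine with constants in $v(K^\times)$. In particular, definable functions on doubly bounded sets in $\RV$ have doubly bounded images. A function from a punctured neighborhood of $0\in\VF$ to $\RV$, definable with parameters, has the form $r\cdot\rv(y)^j$ near $0$, with $j\in\Z$.

\item[(F2)] (Dimension.) Algebraic closure is a pregeometry on $\RV$. The resulting dimension is additive and definable in families, and $\dim U\le n$ if and only if there is a definable finite-to-one map $U\to\RV^n$. Definable bijections preserve the maximal dimension of the $\RV$-fibers. If that of $A\subseteq\VF^n\times\RV^m$ is at most $k$, then every definable image of $A$ in a power of $\RV$ has dimension at most $n+k$.

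\item[(F3)] (Preparation and the Jacobian property; see also \cite[\S\S~2, 3]{CHR}.) Let $X\subseteq\VF\times\RV^m$ and $g:X\to\VF$ be definable. There is a finite definable $C\subseteq\VF$ with the following property. If a disc $\gb$ misses $C$, then each $\gb\times\{t\}$ is contained in $X$ or disjoint from it. In the first case, $g(\cdot,t)$ is either constant on $\gb$ or has a \emph{slope} $r\in\RV$: it is differentiable, $\rv(g')=r$, $\rv(g(x)-g(x'))=r\cdot\rv(x-x')$, and it maps $\gb$ onto a disc. Finitely many definable functions from $X$ to $\RV$ or $\Gamma$ can be made constant on these sets as well. We say that $C$ \emph{prepares} the data.

\item[(F4)] (Definable compactness; \cite[Lemmas~2.47, 2.52]{FY}.) A continuous definable image of a closed bounded set in $\VF$ is closed and bounded. If $A$ is proper invariant and a definable $p:A\to\Gamma$ is constant on the part of $A$ in the polydisc of radius $p(a)$ around $a$, for each $a\in A$, then $p$ is doubly bounded.
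\end{itemize}

\subsection{Local constancy}

\begin{lem}\label{lem:unif}
Let $A$ be proper invariant.
\begin{enumerate}
\item Let $P$ be a definable property of polydiscs that passes to smaller polydiscs and to unions of chains. If every point of $A$ lies in a polydisc with property $P$, then for some $\delta\in v(K^\times)$ all polydiscs of radius $\delta$ that meet $A$ have it.
\item Every locally constant definable function $f:A\to\Gamma$ is doubly bounded.
\item Every cover of $A$ by definable open sets is refined by a finite partition into proper invariant sets.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $p(a)$ be the least $\gamma\ge0$ such that the polydisc of radius $\gamma$ around $a$ has property $P$. It exists by $o$-minimality and the condition on chains. By (F4), $p$ is bounded. Its supremum is definable, and hence is at most some element of $v(K^\times)$.

For (2), use (1) to find $\delta$ such that $f$ is constant on polydiscs of radius $\delta$, and apply (F4) to $\max(\delta,|f|)$. For (3), saturation gives a finite subcover $O_1,\dots,O_l$. By (1), for some $\delta$, each polydisc of radius $\delta$ that meets $A$ lies in some $A\cap O_i$. Assign it to the first such $i$.
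\end{proof}

\begin{rem}[Spreading]\label{rem:spread}
Let $a\in\VF^n$ be any point. By (F1), finitely many $a$-definable sets and functions in $\RV$ and $\Gamma$ are given by formulas whose only parameter outside $K$ is $\rv(g(a))$, where $g$ is a tuple of rational functions over $K$ that are regular and nonzero at $a$. Since $\rv\circ g$ is locally constant, the same formulas with the parameter $\rv(g(x))$ define the same data for all $x$ near $a$.
\end{rem}

We use repeatedly that the average of finitely many points of a disc lies in the disc, and that nonzero elements with sum zero cannot all have the same image in $\RV$.

\begin{lem}\label{lem:label}
Given $n$ and $N$, there is a definable rule that attaches an injective labeling $C\to\RV^r$ to every $\delta\in\Gamma$ and every set $C\subseteq\VF^n$ of at most $N$ points that are distinct modulo $\MM_\delta^n$. The labels do not change if the points are moved by elements of $\MM_\delta^n$.
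\end{lem}
\begin{proof}
Let $\bar c$ be the average of $C$. For each coordinate $y$ of $c-\bar c$, record $\rv(y)$ if $v(y)\le\delta$, and a fixed extra symbol otherwise. This record has the required stability. If all points have the same record, then it consists of extra symbols only, and so $|C|=1$. Hence we may repeat the procedure within each class of points with equal records, and stop after at most $N$ steps.
\end{proof}

\begin{lem}\label{lem:discs}
Let $C\subseteq\VF$ be finite, nonempty and definable, and let $\delta\in v(K^\times)$. There is a definable partition of $\VF$ into discs $c+s^\sharp$, with $c$ in a finite definable set and $v(s)\le\delta$, each of which misses $C$ or has radius $\delta$.
\end{lem}
\begin{proof}
Write $\delta=v(h)$ with $h\in K^\times$, and let $c$ be the average of $C$. Cut $\VF$ into the disc $c+\MM_\delta=(c-h)+\rv(h)^\sharp$ and the discs $c+s^\sharp$ with $v(s)\le\delta$. Finitely many of the latter meet $C$, each in fewer than $|C|$ points. Repeat the procedure inside these.
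\end{proof}

\section{Lifting and contraction}\label{sec:lift}

\subsection{Annular blowups}

A \emph{weighted set} is a pair $\bU=(U,\nu)$ consisting of a definable set $U$ in $\RV$ and a definable function $\nu:U\to\Gamma$. Isomorphisms are definable bijections that preserve the weight. Weights are added in products. Until \S~\ref{sec:all}, all weighted sets are doubly bounded.

An object $(U,f,\omega)$ of $\RVdb[n]$, where $f:U\to\RV^n$ is finite-to-one, gives the weighted set $(U,\omega+\sum_iv(f_i))$. The morphisms of $\RVdb[n]$ are exactly the isomorphisms of these weighted sets \cite[Definition~3.12]{FY}. By (F2) we may therefore identify $\gsk\RVdb[n]$ with the semigroup of isomorphism classes of weighted sets of dimension at most $n$.

\begin{defn}\label{def:blowup}
Let $Z\subseteq U$ be definable and let $\lambda\ge0$ be an integral function on $Z$. Put
\[
Z_\lambda=\{(z,s)\in Z\times\RV: 0<v(s)\le\lambda(z)\}.
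\]
The \emph{annular blowup} of $(U,\nu)$ with locus $Z$ and aperture $\lambda$ is obtained by replacing $(Z,\nu)$ with
\[
(Z,\nu+\lambda)\sqcup(Z_\lambda,\nu+v(s)).
\]
On weighted sets of dimension at most $n$, let $\sim_n$ be the equivalence relation generated by isomorphisms and by annular blowups whose loci have dimension less than $n$.
\end{defn}

These relations form a congruence on the graded semiring $\gsk\RVdb[*]$, and $\mathbf J$ is the associated ideal. The blowups of \cite[Definition~7.2]{FY} are those of piecewise constant aperture.

\subsection{Lifting from $\RV$ to $\VF$}

For a definable finite-to-one map $f:U\to\RV^n$, let $\LL(\bU,f)$ be the set $\{(x,u): x\in f(u)^\sharp\}$ with the volume form $\nu-\sum_i v(f_i)$. It is an object of $\dia[n]$.

\begin{lem}\label{lem:hensel}
Let $t\in\RV^d$ be algebraically independent and let $s\in\RV$ be algebraic over $t$. There is a strictly differentiable $(t,s)$-definable function $h:t^\sharp\to s^\sharp$. If $(t_{<d},s)$ is also independent, then $x\mapsto(x_{<d},h(x))$ is a diffeomorphism onto $(t_{<d},s)^\sharp$ whose Jacobian has valuation $v(s)-v(t_d)$.
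\end{lem}
\begin{proof}
Call a nonzero polynomial $Q$ over $K$ a relation for a tuple $u$ in $\RV$ if, on $u^\sharp$, its terms have a common valuation $\gamma$ and $v(Q)>\gamma$. By quantifier elimination, a tuple is dependent if and only if it has a relation. Let $Q(X,Y)$ be a relation for $(t,s)$ of least degree. The variable $Y$ occurs in it. The derivative of $Q$ with respect to an occurring variable is nonzero, its terms have a common valuation, and it is not a relation. Thus $v(\partial_YQ)=\gamma-v(s)$ on $(t,s)^\sharp$. By Hensel's lemma, for $x\in t^\sharp$, the polynomial $Q(x,Y)$ has a unique root $h(x)\in s^\sharp$, and this root is simple.

Under the additional hypothesis $X_d$ occurs in $Q$. The same argument then solves for $X_d$, and $\partial h/\partial x_d=-\partial_{X_d}Q/\partial_YQ$ has the stated valuation.
\end{proof}

\begin{prop}\label{prop:lift}
If $\bU\sim_n\bV$ then, for any choice of $f$ and $g$, there is a measure-preserving diffeomorphism $\LL(\bU,f)\to\LL(\bV,g)$.
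\end{prop}
\begin{proof}
Suppose first that $\bU=\bV$. By compactness it suffices to find, for each $u$, a $u$-definable diffeomorphism $f(u)^\sharp\to g(u)^\sharp$ whose Jacobian has valuation $\sum v(g_i(u))-\sum v(f_i(u))$. Both tuples are interalgebraic with $u$. Choose a basis $t$ among the coordinates of $f(u)$, and divide each other coordinate by the function given by Lemma~\ref{lem:hensel}. After a permutation, this takes $f(u)^\sharp$ to $(t,1,\dots,1)^\sharp$. Do the same for $g(u)$. The two bases are connected by successive exchanges of one element, and the lemma lifts each exchange. At every step, the valuation of the Jacobian is the change in the sum of the radii.

It remains to treat a blowup with locus $Z$ and aperture $v\circ\rho$. By the first part we may assume that $f=(f',1)$ on $Z$, with $f':Z\to\RV^{n-1}$ finite-to-one. The lemma and compactness give a definable family of strictly differentiable functions $h_z:f'(z)^\sharp\to\rho(z)^\sharp$. Send $(x,1+y,z)$ to $(x,y,z,\rv(y))$ if $v(y)\le v(\rho(z))$, and to $(x,y+h_z(x),z)$ otherwise. This is a measure-preserving diffeomorphism onto a lift of the blowup.
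\end{proof}

\subsection{Tilings}

In this subsection the $\RV$-fibers may be infinite.

\begin{defn}
A nonempty set $D\subseteq\VF^n$ is a \emph{box} with radii $\gamma_1,\dots,\gamma_n$ if, for each $i$, all nonempty fibers of $\pr_{\le i}D\to\VF^{i-1}$ are discs of radius $\gamma_i$.

A \emph{tiling} of a proper invariant pair $(A,\omega)$ is a locally constant definable map $p$ from $A$ onto a set $U$ in $\RV$ with the following properties. Each \emph{tile} $p^{-1}(u)$ has the form $D_u\times\{t\}$ with $D_u$ a box, the radii $\gamma_i(u)$ of $D_u$ are integral functions of $u$, and $\omega$ is constant on each tile. The weighted set of the tiling is $\bU=(U,\omega+\sum_i\gamma_i)$.
\end{defn}

The set $U$ is doubly bounded by Lemma~\ref{lem:unif}. The definition depends on an ordering of the $\VF$-coordinates.

\begin{lem}\label{lem:contract}
Let $(A,\omega)$ be a proper invariant pair in $\VF^{n-1}\times\VF\times\RV^m$. There are a proper invariant pair $(A',\omega')$, with coordinates $x\in\VF^{n-1}$ and $w=(s,t,\ell)\in\RV\times\RV^m\times\RV^r$, and a strictly differentiable definable function $c:A'\to\VF$, such that
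\[
(x,y,w)\longmapsto(x,y+c(x,w),t)
\]
is a diffeomorphism from $\{(x,y,w):(x,w)\in A',\ y\in s^\sharp\}$ onto $A$ that pulls $\omega$ back to $\omega'$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:unif}, $A$ is a union of polydiscs of some radius $\delta\in v(K^\times)$ on which $\omega$ is constant. So its projection $X\subseteq\VF^{n-1}$ is proper invariant. By the same lemma, it suffices to construct the data over a definable open neighborhood of each $a\in X$, with doubly bounded fibers $(A'_x,\omega')$ that are locally constant in $x$.

Work over $K(a)$, and apply Lemma~\ref{lem:discs} to $\delta$ and a set that prepares $(A_a,\omega)$. Then $A_a$ is the disjoint union of sets $(c+s^\sharp)\times\{t\}$ on which $\omega$ is constant. Here $c$ ranges over a finite $a$-definable set $C'$, and $(s,t)$ over a doubly bounded set $W_c$ with $v(s)\le\delta$. Allowing empty sets $W_c$, we may assume that $C'$ is the set of roots of a monic separable polynomial over $K(a)$. Choose $\delta'\ge\delta$ in $v(K(a)^\times)$ so that the roots are distinct modulo $\MM_{\delta'}$, and let $\ell(c)$ be their labels from Lemma~\ref{lem:label}. Put $A'_a=\{(s,t,\ell(c)):(s,t)\in W_c\}$.

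Spread $A'_a$, $\omega'$ and $\delta'$ by Remark~\ref{rem:spread}, and write the coefficients of the polynomial as values of rational functions regular at $a$. Let $c(x,w)$ be the root at $x$ with label $\ell$. For $x$ near $a$, the roots vary strictly differentiably and move by elements of $\MM_{\delta'}$. So neither the labels nor the discs $c+s^\sharp$ change, and neither does $(A_x,\omega)$. The points around which this recipe has the required properties form a definable open set, which therefore contains $a$.
\end{proof}

\begin{cor}\label{cor:exist}
Every proper invariant pair $\bA$ has a tiling. If $\bA\in\dia[n]$, then it has one, with weighted set $\bU$, for which there is a measure-preserving diffeomorphism $\bA\to\LL(\bU,f)$.
\end{cor}
\begin{proof}
Apply the lemma $n$ times. We obtain a triangular diffeomorphism with Jacobian $1$ from $A$ onto a set $\{(x,u):x\in f(u)^\sharp\}$, and the map to $u$ is a tiling. If the $\RV$-fibers of $A$ are finite, then $f$ is finite-to-one by (F2).
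\end{proof}

\begin{rem}\label{rem:fine}
For $n=1$ the proof gives more. Given a finite definable $C$ and any sufficiently large $\delta\in v(K^\times)$, there is a tiling each of whose discs misses $C$ or has radius $\delta$.
\end{rem}

\section{Integrating proper invariant sets}\label{sec:int}

\subsection{Comparison of tilings}

In this subsection, all pairs are proper invariant, with $n$ coordinates in $\VF$ and $\RV$-fibers of dimension at most $k$. Their tilings have dimension at most $n+k$ by (F2). Two tilings are called \emph{equivalent} if their weighted sets are related by $\sim_{n+k}$.

\begin{lem}\label{lem:one}
If $n=1$ then any two tilings of a pair are equivalent.
\end{lem}
\begin{proof}
Two discs are disjoint or nested, so two tilings have a common refinement. Suppose then that $p'$ refines $p$, and let $C$ prepare $p'$. Call a tile of $p$ \emph{split} if it is not a tile of $p'$. The disc $\gb$ of a split tile meets $C$. Hence the set $Z$ of indices of split tiles has dimension at most $k$.

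For such a tile, let $c$ be the average of $\gb\cap C$, and let $\gb_0$ be the disc of the tile of $p'$ in it that contains $c$. The function $\lambda=\rad\gb_0-\rad\gb$ on $Z$ is integral. Write $\rad\gb=v(\tau)$ with $\tau:Z\to\RV$ definable. Cut $\gb$ into $\gb_0$ and the discs $c+(\tau s)^\sharp$ with $0<v(s)\le\lambda$. The weighted set of the new tiling is the annular blowup with locus $Z$ and aperture $\lambda$.

The new tiling is still refined by $p'$, since $\rv(x-c)$ is constant on every disc not containing $c$. Each new split tile contains fewer points of $C$ than the tile from which it came. So finitely many steps lead to $p'$.
\end{proof}

For a tiling $\bU$ of $\bA$ and $a\in\VF^i$, let $\bU_a$ be the set $\{u:a\in\pr_{\le i}D_u\}$ with the weight $\omega+\sum_{j>i}\gamma_j$. It is the weighted set of a tiling of the fiber $\bA_a$ over $K(a)$.

\begin{lem}\label{lem:fiber}
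Let $\bU$, $\bV$ be tilings of $\bA$, $\bB$, and let $i\le n$. If $\bU_a\sim_{n+k-i}\bV_a$ over $K(a)$ for every $a\in\VF^i$, then $\bU\sim_{n+k}\bV$.
\end{lem}
\begin{proof}
By induction we may take $i=1$. The set $\{(a,u):u\in U_a\}$, with the weights of the $\bU_a$ as volume form, is a proper invariant pair tiled by $\bU$. Replacing $\bA$ by it, and $\bB$ likewise, we may assume that $n=1$ and that $\bA_a\sim_k\bB_a$ for all $a$.

Let $X\subseteq\VF$ be the union of the projections of $A$ and $B$. For $a\in X$, spread a chain of isomorphisms and blowups from $\bA_a$ to $\bB_a$ by Remark~\ref{rem:spread}. The points $x$ for which the parameter $\rv(g(x))$ defines such a chain from $\bA_x$ to $\bB_x$ form a definable open set containing $a$. By Lemma~\ref{lem:one} we are free to change the tilings. So, by Lemma~\ref{lem:unif}(3) and additivity, we may assume that one such set contains $X$.

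Choose a tiling $X\to T$ on whose tiles $\rv\circ g$ is constant. The chain now depends only on a point of $T$. Take the union over $T$ of each of its terms, and add the radius of the tile to the weights. Since $\dim T\le1$, this is a chain of isomorphisms and of blowups with loci of dimension at most $k$. Its ends are tilings of $\bA$ and $\bB$.
\end{proof}

In the last step the apertures vary over $T$, even if they are constant in each fiber. This is why \cite[Lemma~7.14]{FY} requires the more general blowups.

\begin{prop}\label{prop:indep}
Any two tilings of a pair, for any two orderings of the coordinates, are equivalent.
\end{prop}
\begin{proof}
For the same ordering, apply Lemma~\ref{lem:fiber} with $i=n$: both $\bU_a$ and $\bV_a$ are isomorphic to $\bA_a$. It remains to exchange two adjacent coordinates. By Lemma~\ref{lem:fiber} again, we may assume that they are the first two. It suffices to find one map that is a tiling for both orderings, with the same weights.

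Let $n=2$, and take $A'$ and $c$ from Lemma~\ref{lem:contract}. By Lemma~\ref{lem:unif}(1) there is a $\delta$ such that $c(x,w)$ is constant modulo $\MM_{v(s)}$ on polydiscs of radius $\delta$. By Remark~\ref{rem:fine}, tile $A'$ by sets $\gb\times\{w\}$ such that $\gb$ has radius at least $\delta$ or misses a set preparing $c$. Then $A$ is tiled by the boxes
\[
D=\{(x,y): x\in\gb,\ y\in c(x,w)+s^\sharp\}.
\]
If $c$ is constant modulo $\MM_{v(s)}$ on $\gb$, then $D$ is a product of two discs. Otherwise $c$ has a slope $r$ on $\gb$, and $\rad\gb+v(r)<v(s)$. Then $D$ projects in $y$ onto the disc $c(\gb)$ of radius $\rad\gb+v(r)$, and the fibers $c^{-1}(y-s^\sharp)$ are discs of radius $v(s)-v(r)$. In both cases $D$ is a box for the other ordering, with integral radii that have the same sum.

For general $n$, start with any tiling. Apply the case $n=2$ to $\{(x_1,x_2,u):(x_1,x_2)\in\pr_{\le2}D_u\}$, and pull the result back to $A$.
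\end{proof}

\subsection{Unary homeomorphisms and diffeomorphisms}

\begin{prop}\label{prop:unary}
Isomorphic objects of $\dia[n]$ have $\sim_n$-equivalent tilings.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:indep} we may assume that $F:(A,\omega)\to(B,\sigma)$ is a measure-preserving homeomorphism that fixes the first $n-1$ coordinates. Fix $a\in\VF^{n-1}$, work over $K(a)$, and let $g:A_a\to B_a$ be the induced homeomorphism. By Lemma~\ref{lem:fiber} it suffices to show that $g$ carries some tiling to a tiling with the same weights.

Let $C$ prepare $g$, $\omega$ and $\sigma\circ g$, and let $c$ be one of the finitely many points of $A_a$ above $C$. We suppress the $\RV$-coordinates, which are locally constant. By (F1),
\[
\rv(g(y)-g(c))=r\cdot\rv(y-c)^j
\]
near $c$, and there is a similar formula for $g^{-1}$, with exponent $j'$. Continuity gives $j,j'\ge1$, and $jj'=1$. So $j=j'=1$, and $g$ maps every small disc around $c$ onto a disc, adding $v(r)$ to the radius. The least nonnegative radius on which both formulas hold is definable, so it is bounded by an element of $v(K(a)^\times)$. Remark~\ref{rem:fine} and (F3) now give a tiling of $A_a$ whose image is a tiling of $B_a$.

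Let $\gb$ be a tile and $\gb'=g(\gb)$. We must show that $\rad\gb'=\rad\gb+\omega-\sigma$. For a small polydisc $X$ around $a$, the set $F(X\times\gb)$ is clopen in $B$. So it is proper invariant over a larger base, and its fiber over every $a'$ near $a$ is $\gb'$. Choose such an $a'$ generically. Then $F$ induces over $a'$ a bijection $\gb\to\gb'$ whose derivative has valuation $\omega-\sigma$ outside a finite set. The disc $\gb$ contains discs that miss any given finite set and whose radii are arbitrarily close to $\rad\gb$. By (F3), it follows that $\rad\gb'\le\rad\gb+\omega-\sigma$. The inverse map gives the other inequality.
\end{proof}

\begin{prop}\label{prop:diffeo}
Every measure-preserving diffeomorphism $F:\bA\to\bB$ between objects of $\dia[n]$ is a morphism of $\dia[n]$.
\end{prop}
\begin{proof}
Adjacent transpositions of coordinates are relatively unary, and a disjoint union of morphisms is a morphism. By Lemma~\ref{lem:unif}(3) we may thus assume that all leading principal minors of the derivative of $F$ are nowhere zero. For $0\le i\le n$ put
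\[
G_i(x,t)=(F_1(x,t),\dots,F_i(x,t),x_{i+1},\dots,x_n,t).
\]
This is a local diffeomorphism by the inverse function theorem, which transfers from complete algebraically closed fields. Its fibers are discrete, hence finite of bounded size. By Lemma~\ref{lem:unif}(1), it is injective on polydiscs of some definable radius $\delta$.

Let $\ell_i(z)$ be the label of $z$ in its fiber, given by Lemma~\ref{lem:label}. By (F4), $G_i$ is a closed map, so its fibers vary continuously and $\ell_i$ is locally constant. Thus $(G_i,\ell_i)$ is a diffeomorphism onto a set $A_i$. This set is proper invariant by (F4) and Lemma~\ref{lem:unif}(2), and its $\RV$-fibers are finite by (F2). Give it the locally constant volume form $\omega-v(\jcb G_i)$. Then every map in $\bA\to\bA_0\to\dots\to\bA_n\to\bB$ is measure-preserving and relatively unary.
\end{proof}

\subsection{The kernel of the lifting map}

\begin{prop}\label{prop:ideal}
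If $v(K^\times)\ne0$, then $\mathbf J$ contains an element of degree two that is not in $(\mathbf P_\Gamma)$.
\end{prop}
\begin{proof}
Fix $0<\alpha\in v(K^\times)$. Let $Z=\{z\in\RV:0<v(z)\le\alpha\}$, and blow up $(Z,v(z))$ with aperture $v(z)$. This gives
\[
\xi=[Z,v(z)]-[Z,2v(z)]-[\{0<v(s)\le v(z)\le\alpha\},\,v(z)+v(s)]\in\mathbf J
\]
in degree two. In the valued field, this relation cuts $\{0<v(x)\le\alpha,\ v(y)>0\}$ according to whether $v(y)>v(x)$, and applies $(x,y)\mapsto(x,x+y)$ to that part.

To prove $\xi\notin(\mathbf P_\Gamma)$ we may enlarge $K$, so let it be algebraically closed. We use the decomposition
\[
\ggk\RVdb[*]=\ggk\mu\mathrm{RES}[*]\otimes_{\ggk\mu\Gamma^{\mathrm{fin}}[*]}\ggk\mu\Gamma^{\mathrm{db}}[*]
\]
of \cite[Proposition~10.10(1)]{HK} and \cite[Remark~4.10]{FY}. The first factor consists of weighted constructible sets over the residue field. The second consists of weighted doubly bounded definable subsets of the $\Gamma^n$, up to piecewise $\mathrm{GL}_n(\Z)$-affine maps. A point of $\Gamma^n$ is identified with $\Gm^n$.

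Define a homomorphism to the ring $\Z\oplus\epsilon\Gamma$, where $\epsilon^2=0$, as follows. On the first factor take the Euler characteristic. On the second, take cardinality in degree $0$ and zero in degrees at least $2$. In degree $1$, take $\epsilon$ times the total length of the intervals on which the weight has slope $\pm2$. Both maps are ring homomorphisms, and they agree on finite subsets of $\Gamma^n$ because $\chi(\Gm)=0$.

The element $\mathbf P_\gamma$ is an interval of slope $1$ plus a difference of two points, so it is sent to $0$. The element $\xi$ is sent to $-\epsilon\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\int_+^\diamond[\bA]$ be the class of any tiling of $\bA$. This is well defined by Corollary~\ref{cor:exist} and Propositions~\ref{prop:indep} and~\ref{prop:unary}. It is clearly additive and multiplicative, and it sends $\LL(\bU,f)$ to $\bU$. If $\bA$ and $\bB$ have the same integral, then Corollary~\ref{cor:exist} and Proposition~\ref{prop:lift} give a measure-preserving diffeomorphism between them. By Proposition~\ref{prop:diffeo} this is a morphism. The last assertion is Proposition~\ref{prop:ideal}.
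\end{proof}

\begin{rem}
The maps of \cite[\S\S~4, 8]{FY} that produce the Milnor fiber and the zeta function also respect blowups of variable aperture. For the former this is because a bounded half-open interval has Euler characteristic zero, and for the latter it is the identity \eqref{eq:tele} below. So the correction does not affect these applications.
\end{rem}

\section{Arbitrary measure-preserving maps}\label{sec:all}

\begin{nota}
Let $\mathcal W$ be the semiring of doubly bounded weighted sets modulo the union of the relations $\sim_n$. Let $\pi_a\in\mathcal W$ be the class of $\PP^{a-1}(\Bbbk)$, regarded as a union of tori, with weight zero. Let $\mathcal W_{\mathrm{loc}}$ be the localization of $\mathcal W$ at all the $\pi_a$. Put $\RV^{>0}=\{s:v(s)>0\}$.
\end{nota}

\begin{lem}\label{lem:geom}
Let $(B,\nu)$ be doubly bounded of dimension at most $k$, let $\lambda\ge0$ be integral on $B$, and let $a\ge1$. Then
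\[
(B,\nu)\sim_{k+a}(B,\nu+a\lambda)\ \sqcup\ \PP^{a-1}(\Bbbk)\times(B_\lambda,\nu+av(s)).
\]
\end{lem}
\begin{proof}
Both sides tile $(\MM^a\times B,\nu)$, so Proposition~\ref{prop:indep} applies. For the right side, use the polydisc $\MM_{\lambda}^a$ and, outside it, the polydiscs $x+x_i\MM^a$, where $x_i$ is the first coordinate of least valuation. The latter are indexed by $s=\rv(x_i)$ and the residue of $x/x_i$.
\end{proof}

\subsection{Summing unbounded sets}

We now admit weighted sets that are not doubly bounded.

\begin{defn}
A weighted set $(U,\nu)$ is \emph{admissible} if
\begin{itemize}
\item $\{u:\nu(u)\le\gamma\}$ is doubly bounded for every $\gamma\in\Gamma$, and
\item $\nu$ differs from an integral function by a doubly bounded one.
\end{itemize}
It is \emph{standard} if, in the monomial coordinates $(b,s)$ on $\RV^m$ given by some basis of $\Z^m$, it has the form
\[
\{(b,s): b\in B,\ v(s_i)>\lambda_i(b)\text{ for all }i\},\qquad \nu=\nu_0(b)+\sum_ia_iv(s_i),
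\]
where $B$ is doubly bounded, the $\lambda_i$ are integral, and the $a_i$ are positive integers. The \emph{value} of this presentation is
\[
\Big[B,\nu_0+\sum_ia_i\lambda_i\Big]\prod_i\pi_{a_i}^{-1}\in\mathcal W_{\mathrm{loc}}.
\]
\end{defn}

By (F1), admissibility is preserved by isomorphisms, definable subsets and disjoint unions.

\begin{lem}\label{lem:adm}
$(Z,\nu)$ is admissible if and only if $(Z\times\RV^{>0},\nu+v(s))$ is.
\end{lem}
\begin{proof}
An admissible weight is bounded below, and this gives the forward implication. For the converse, the first condition follows by fixing $s$. Suppose that $\nu(z)+v(s)-v(\rho(z,s))$ is doubly bounded. By (F1), for each $z$ we have $\rho(z,s)=\rho_0(z)s^j$ when $v(s)$ is large. Boundedness forces $j=1$. Then $\rho_0$ is definable and $\nu-v\circ\rho_0$ is doubly bounded.
\end{proof}

\begin{ter}
Let $\sigma\subseteq\Q^m$ be a unimodular cone of dimension $r$. In suitable monomial coordinates, $v(u)$ lies in its relative interior if and only if $v(s_i)>0$ for $i\le r$ and $v(s_i)=0$ for $i>r$. Given $0\le N\in v(K^\times)$, cut this set into \emph{blocks} according to the set $I$ of those $i$ with $v(s_i)>N$. A \emph{product} in such a block is a standard subset whose unbounded coordinates are the $s_i$, $i\in I$, and in which all $\lambda_i$ equal $N$. Neither this notion nor the value of a product depends on the choice of coordinates for $\sigma$.
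\end{ter}

\begin{lem}\label{lem:sum}
Every admissible set $\bU$ in $\RV^m$ is a finite disjoint union of standard sets. The sum $\Sigma(\bU)$ of their values depends neither on the partition nor on the presentations.
\end{lem}
\begin{proof}
We may assume that $\nu$ is $\Q$-affine in $v(u)$. By quantifier elimination, $U$ is defined by conditions on finitely many Laurent monomials $cu^\alpha$: signs of their valuations, and linear equations among the residues of those with valuation zero. Choose a complete unimodular fan on each cone of which each $\alpha$ is nonnegative or nonpositive, and choose $N\ge|v(c)|$ for all $c$. On a block, a monomial either does not involve the $s_i$ with $i\in I$, or has valuation of constant nonzero sign. So $U$ meets the block in a set $B\times\{v(s_i)>N: i\in I\}$. If this is nonempty, admissibility shows that the slopes $a_i$ are positive integers. This proves existence.

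Given two partitions, take a complete unimodular fan that refines the orthant fans of all the presentations, and take $N$ large. The argument just given shows that every standard set occurring in them meets every block in a finite disjoint union of products. Within a block, the total value of these products depends only on $\bU$. So it suffices to show that cutting one standard set $X$ in this way preserves its value.

By Lemma~\ref{lem:geom}, applied with the aperture $N-\lambda_i$, cutting a standard set according to whether $v(s_i)>N$ preserves the total value. This settles the case of the orthant fan of $X$, and it allows us to increase $N$ at will. We may therefore assume that $X$ is a product in a block of a cone $\sigma$, and we must pass to a unimodular subdivision of $\sigma$. Every such subdivision cuts $X$ into products for large $N$, because the coordinates of $\sigma$ have nonnegative exponents in the positive coordinates of a smaller cone. Two unimodular fans with the same support are connected by star subdivisions at sums of generators of cones and by their inverses \cite{Wl,AMR}. Hence it suffices to treat one star subdivision, at a face $J$.

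Its cones are indexed by the nonempty set $J_0\subseteq J$ on which $\min_{i\in J}v(s_i)$ is attained. For a chosen $j\in J_0$, the new coordinates replace $s_i$ by $s_i/s_j$ for $i\in J\mi\{j\}$.

If $J\not\subseteq I$, the minimum is attained only at bounded coordinates. The new cones then partition $B$. The change of coordinates replaces some thresholds $N$ by $N-v(s_j)$ and changes $\nu_0$ accordingly, so the value is unchanged.

If $J\subseteq I$, put $a=\sum_{i\in J}a_i$. The piece indexed by $J_0$ has threshold $N$ and slope $a$ in $s_j$. It has threshold $0$ and slope $a_i$ in $s_i/s_j$ for $i\in J\mi J_0$, and it has $|J_0|-1$ free coordinates in $\Bbbk^\times$. After clearing denominators, the equality of values follows from
\[
\pi_a=\sum_{\emptyset\ne J_0\subseteq J}[\Gm]^{|J_0|-1}\prod_{i\in J_0}\pi_{a_i}.
\]
This is the partition of $\PP(\bigoplus_{i\in J}\Bbbk^{a_i})$ according to the set of nonzero components.
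\end{proof}

\begin{lem}\label{lem:suminv}
The additive map $\Sigma$ is invariant under isomorphisms. It sends a doubly bounded set to its class, and $\Sigma(Z\times\RV^{>0},\nu+v(s))=\Sigma(Z,\nu)$.
\end{lem}
\begin{proof}
The second sentence follows from the definition, as $\pi_1=1$. For the first, compare the source and the target of an isomorphism with its graph, adding one coordinate at a time. It is thus enough to compare $U$ with the graph of a definable function $g:U\to\RV$. By (F1), additivity and a monomial change of coordinates, we may assume that $v(g)$ is constant. The existence argument in Lemma~\ref{lem:sum} then applies to the graph, using a fan in $\Q^m$ and counting $g$ among the bounded coordinates. It yields standard sets on which $g$ does not depend on the unbounded coordinates. They project to a partition of $U$ into standard sets with the same values.
\end{proof}

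\subsection{The localized integral}

\begin{proof}[Proof of Theorem B]
Assume (1). By Theorem~A we may take $\bA\times\MM^r$ and $\bB\times\MM^r$ to be lifts of tilings $\bU$, $\bV$ of $\bA$, $\bB$. By the theorem of Hrushovski and Kazhdan (\cite[Theorem~8.29]{HK}, in the form of \cite[Theorem~3.22]{FY}), $\bU$ and $\bV$ are connected by a chain of weighted sets. Each step is an isomorphism, or replaces a subset $(Z,\nu)$ by $(Z\times\RV^{>0},\nu+v(s))$, or does the reverse. By Lemma~\ref{lem:adm} all terms of the chain are admissible. By Lemma~\ref{lem:suminv}, $[\bU]=[\bV]$ in $\mathcal W_{\mathrm{loc}}$. So $\bU\times P\sim_{n'}\bV\times P$ for some product $P$ of projective spaces over $\Bbbk$ and all large $n'$. Now $\PP^{a-1}(\Bbbk)$ tiles $\PP^{a-1}(\VF)$, and a point tiles $\MM$. Theorem~A therefore gives (2).

Conversely, on the $i$th piece of $\PP^{a-1}(\VF)$ consider the map
\[
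(w,s)\longmapsto s\cdot(w_1,\dots,w_{i-1},1,w_i,\dots,w_{a-1}),
\]
whose Jacobian is $\pm s^{a-1}$. These maps give an isomorphism $\PP^{a-1}(\VF)\times(\MM\mi0,(a-1)v)\cong\MM^a$ in $\mu\VF[a]$. Multiplying the diffeomorphism in (2) by such factors gives (1).
\end{proof}

\begin{cor}
Keep the objects of $\dia[*]$, and take as morphisms all measure-preserving definable homeomorphisms, or all measure-preserving definable bijections, or all morphisms of $\mu\VF[*]$. In each case, after the classes of $\MM$ and of the projective spaces are inverted on both sides, the bounded integral is an isomorphism from the Grothendieck semiring onto $\gsk\RVdb[*]/{\sim}$.
\end{cor}
\begin{proof}
The natural map from $\gsk\dia[*]$ to the new semiring is surjective. By Theorem~B it becomes injective after the localization.
\end{proof}

\section{Two homeomorphisms}\label{sec:ex}

\subsection{A homeomorphism that is not a composition}

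For $\tau\in\MM\mi0$ and $w\in\OO^\times$, the maps
\[
(\tau,w)\mapsto(\tau^2w,\tau^3w^2)\quad\text{and}\quad(\tau,w)\mapsto(\tau,\tau^4w)
\]
are diffeomorphisms onto the disjoint clopen subsets $\{3v(x)=2v(y)\}$ and $\{4v(x)=v(y)\}$ of $\MM^2\mi0$. Both Jacobians have valuation $4v(\tau)$. Let $F$ exchange the two images of each $(\tau,w)$ and fix all other points of $\MM^2$. It is a measure-preserving involution. It is continuous at $0$, since it at most halves $\min(v(x),v(y))$.

\begin{proof}[Proof of Theorem C(1)]
Suppose that $F$ is a morphism. We may enlarge $K$, so let it be algebraically closed and nontrivially valued, with residue field $\kappa$. Choose $\tau$ with $v(\tau)>v(K^\times)$, and a unit $w$ whose residue $\bar w$ is transcendental over $\kappa$. Let $H$ be the henselization of $K(\tau,w)$. For $x\in H^\times$ we have $\rv(x)\in\rv(K^\times\tau^d)\,\psi(\bar w)$ with $\psi\in\kappa(\bar w)^\times$. We call $d=\deg x$ the degree of $x$, and $(d,\psi)$ its type; $\psi$ is determined up to a constant.

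Apply an initial segment of the composition to $(\tau^2w,\tau^3w^2)$ and to $0$. Let $(x,y)$ be the difference of the $\VF$-coordinates of the two images. By continuity the images have the same $\RV$-coordinates and the same value of the volume form. Hence $H$ is the henselization of $K(x,y)$, both $x$ and $y$ have positive degree, and $\partial(x,y)/\partial(\tau,w)$ has degree $4$.

The derivations $\tau\partial_\tau$ and $\partial_w$ do not lower valuations on $K(\tau,w)$, nor on its henselization. So $\deg x+\deg y\le5$. If $\rv(x)$ and $\rv(y)$ are independent, the same holds for $x\partial_x$ and $y\partial_y$, and so $\deg x+\deg y=5$. In that case, moreover, the residue of a suitable $K$-multiple of $y^{\deg x}/x^{\deg y}$ generates $\kappa(\bar w)$, so it is a M\"obius transform of $\bar w$. If $\rv(x)$ and $\rv(y)$ are dependent, this residue is constant.

We claim that one of $x,y$ always has type $(2,\bar w)$. This holds at the start. Suppose that $x$ has this type, and that the next map keeps $y$ and replaces $x$ by $x'$. Let $y$ have type $(d,\psi)$.

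If $\rv(x)$ and $\rv(y)$ are dependent, then $\psi^2/\bar w^d$ is constant and $d\le3$. So $y$ has type $(2,\bar w)$, and the claim persists. Otherwise $d=3$ and $\psi^2/\bar w^3$ is a M\"obius transform. It has odd order at $0$ and $\infty$, so we may take $\psi=\bar w$ or $\psi=\bar w^2$. Let $x'$ have type $(d',\psi')$, where $d'\le2$. Since $\psi^{d'}$ is not a cube, $\rv(x')$ and $\rv(y)$ are independent. Thus $d'=2$ and $\psi^2/\psi'^3$ is a M\"obius transform. Its orders at $0$ and $\infty$ are prime to $3$, so it is a constant times $\bar w^{\pm1}$. This forces $x'$ to have type $(2,\bar w)$.

The claim follows. It contradicts $F(\tau^2w,\tau^3w^2)=(\tau,\tau^4w)$.
\end{proof}

\subsection{An auxiliary equivariant class}

\begin{nota}
Let $p=19$, $q=29$ and $m=pq$. What matters is that $p\equiv q\equiv-1 \pmod 5$. Let $R$ be the Grothendieck ring of quasi-projective complex varieties with $\mu_m$-action, defined by the scissor relations alone. Write $L$ for the affine line with trivial action, and $\pi_a=1+L+\dots+L^{a-1}$. For $a\in\Z/m$, let $V_a$ be the class of $\Gm$ on which $\zeta\in\mu_m$ acts as multiplication by $\zeta^a$. Put
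\[
\bar R=R[L^{-1},m^{-1}]/(V_a-(L-1):a\in\Z/m).
\]
If $\mu_m$ acts freely on $X$, then $[X]V_a=[X](L-1)$ already in $R$, since equivariant line bundles on $X$ descend to the quotient.
\end{nota}

This subsection is devoted to the following statement.

\begin{prop}\label{prop:class}
There are $y\in R$ and $a\ge1$ such that $\pi_ay=0$ in $R$ and $(L-1)y\ne0$ in $\bar R$.
\end{prop}

We first construct the invariant that will show nonvanishing. Let $\mathcal C$ be the graded $\F_5$-algebra with generators $\eta$ and $e_a$, $0\ne a\in\Z/m$, of degree one, in which all elements of degree at least four vanish and
\begin{equation}\label{eq:rel}
e_{-a}=-e_a,\qquad e_a^2=\eta^2,\qquad e_ae_b+e_be_c+e_ce_a=-\eta^2\quad(a+b+c=0).
\end{equation}
These are the relations that $\eta$ times the sign of $a$ would satisfy if $\Z/m$ could be ordered.

\begin{lem}\label{lem:eta}
$\eta^3\ne0$ in $\mathcal C$.
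\end{lem}
\begin{proof}
Let $\zeta$ be a primitive $m$th root of unity and $c_a=(1+\zeta^a)/(1-\zeta^a)$. Let $D(a,b)$ be the average of the Galois conjugates of $c_ac_b$. It is $5$-integral, since $5\nmid m(p-1)(q-1)$. It is symmetric, and odd in each variable. The addition formula for the cotangent gives $D(a,b)+D(b,c)+D(c,a)=-1$ when $a+b+c=0$. From $\sum_{j=1}^{N-1}\sin^{-2}(\pi j/N)=(N^2-1)/3$ and M\"obius inversion we get
\[
D(a,a)=1-\tfrac13\prod_{r}(r+1)\equiv1\pmod5,
\]
where $r$ runs over the primes that divide the order of $a$.

Define a linear form on cubic polynomials by $\eta^3\mapsto1$, $\eta e_ae_b\mapsto D(a,b)$, $\eta^2e_a\mapsto0$ and $e_ae_be_c\mapsto0$. It vanishes on all cubic multiples of the relations \eqref{eq:rel}.
\end{proof}

Let $z\in\mathcal C$ be the square root of $1+2\eta$ with constant term $1$. Let $P$ be the ring homomorphism on the Grothendieck ring of complex varieties with $P(F)=\sum_ib_i(F)z^i$ for $F$ smooth and projective. Put $\phi_0=1$, and $\phi_a=1+\eta+e_a$ for $a\ne0$.

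\begin{lem}\label{lem:Phi}
There is a ring homomorphism $\Phi:\bar R\to\mathcal C$ with $\Phi(L)=1+2\eta$ such that, for $X$ smooth and projective,
\[
\Phi([X])=\sum_FP(F)\prod_{a}\phi_a.
\]
Here $F$ runs over the components of the fixed locus, and $a$ over the weights of $TX|_F$, with multiplicity.
\end{lem}
\begin{proof}
Write $L$ also for $1+2\eta$. By the equivariant form of Bittner's theorem \cite[\S~7]{Bi}, $R$ is presented by smooth projective varieties and the relations $[\tilde X]-[E]=[X]-[Z]$, where $\tilde X$ is the blowup of $X$ along a smooth invariant center $Z$ and $E$ is the exceptional divisor. Fixed points outside $Z$ contribute equally to the two sides. Over a fixed component of $Z$, let the weight $a$ part $N_a$ of the normal bundle have rank $n_a$. The fixed locus of $E$ over this component is the union of the $\PP(N_a)$. The weights of $T\tilde X$ there are those of $TZ$, the weight $a$, the weights $b-a$ with multiplicity $n_b$ for $b\ne a$, and zeros. So we need the identity
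\begin{equation}\label{eq:BB}
\sum_{a}\pi_{n_a}(\phi_a-1)\prod_{b\ne a}\phi_{b-a}^{n_b}=\prod_a\phi_a^{n_a}-1,
\end{equation}
where $\pi_0=0$.

We use an argument from \cite{VG}. Consider the $\F_5[\eta]$-algebra with generators $e_{ab}$, for $a\ne b$ in $\{0,\dots,m-1\}$, and relations
\[
e_{ba}=-e_{ab},\qquad e_{ab}^2=\eta^2,\qquad e_{ab}e_{bc}+e_{bc}e_{ca}+e_{ca}e_{ab}=-\eta^2.
\]
It maps to $\mathcal C$ by $e_{ab}\mapsto e_{a-b}$, so it suffices to prove \eqref{eq:BB} in this algebra. The relations show that it is spanned by the $m!$ monomials in which no index occurs twice as the larger index of a factor. Each of the $m!$ total orders $\succ$ of the indices gives a different homomorphism to $\F_5[\eta]$, with $e_{ab}\mapsto\eta$ for $a\succ b$. By linear independence of characters over $\F_5(\eta)$, the spanning set is a basis and these homomorphisms are jointly injective. Under any one of them, $\phi_{b-a}$ becomes $L$ if $b\succ a$, and $1$ otherwise. Then \eqref{eq:BB} becomes the telescoping identity
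\[
\sum_{a\succ0}(L^{n_a}-1)L^{\sum_{b\succ a}n_b}=L^{\sum_{a\succ0}n_a}-1.
\]

Thus $\Phi$ is defined on $R$, and it is clearly multiplicative. Compactifying $\Gm$ gives $\Phi(V_a)=\phi_a+\phi_{-a}-2=L-1$ for $a\ne0$. Finally, $L$ and $m$ are units of $\mathcal C$.
\end{proof}

We turn to relations in $R$. Fix a complex elliptic curve $E$, put $G=E[m]=G_p\times G_q$, and embed $\mu_m$ in $G$. An element of the Burnside ring $B(G)$ is determined by its \emph{marks}, the numbers of fixed points of the subgroups of $G$. Put
\[
\beta_p=[G_p]-\sum_{|H|=p}[G_p/H]+p,\qquad \beta=\beta_p\beta_q=\sum_Hn_H[G/H],
\]
with $\beta_q$ defined like $\beta_p$. A direct count shows that $\beta$ has mark $m$ at $G$ and mark $0$ at all proper subgroups. It also shows that $\beta$ becomes $0$ on passing to the orbits of any nontrivial subgroup. Ganz's lemma \cite[Lemma~2.1]{BL} states that $\beta=[S_1]-[S_2]$ for finite $G$-sets $S_1,S_2$ such that $\Z[S_1]\cong\Z[S_2]$ as $G$-modules.

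A \emph{cell} of type $(H,d)$ is a $G$-variety $G\times^H\Gm^d$, where $H$ acts on $\Gm^d$ by translations. An \emph{expansion} of a $G$-variety expresses its class, using scissor relations only, as an integral combination of cells. Given an expansion and a subgroup $\Delta\le G$, define $Q^\Delta\in B(G)[x]$ as follows. Discard the cells on which $\Delta$ acts nontrivially, and replace each remaining cell by $[G/H](x-1)^d$.

\begin{lem}\label{lem:expand}
Let $\Omega$ be a finite $G$-set and $r\nmid m$ a prime. The $G$-varieties
\[
\Gm^\Omega,\qquad \Gm^\Omega/\text{inversion},\qquad \Gm^{\Omega\times\Z/r}/(\Z/r)
\]
have expansions for which the mark of $Q^\Delta$ at $H$ is, respectively,
\[
w^-(x),\qquad \tfrac12\big(w^-(x)+w^+(x)\big),\qquad \tfrac1r\,w^-(x)^r+\tfrac{r-1}r\,w^-(x^r).
\]
Here $w^\pm(x)=\prod_O(x^{|O|}\pm1)$, where $O$ runs over the $H$-orbits in $\Omega/\Delta$.
\end{lem}
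\begin{proof}
Let $C$ be the group by which we divide, of order $1$, $2$ or $r$. We first expand the torus $\Gm^{\Omega'}$ as a $(G\times C)$-variety, where $\Omega'$ is $\Omega$ or $\Omega\times\Z/r$. Use the two decompositions
\[
\PP^1=\Gm\sqcup\{0,\infty\}=\mathbb A^1\sqcup\{1\},
\]
noting that inversion acts linearly on $\mathbb A^1=\PP^1\mi\{1\}$ in a suitable coordinate. They give two stratifications of $(\PP^1)^{\Omega'}$, indexed by the partial maps from $\Omega'$ to $\{0,\infty\}$ and to $\{1\}$. The first consists of our torus and of tori on smaller index sets, permuted by the group. The second consists of linear representations of stabilizers, which split into characters and hence into cells. Induction on $|\Omega'|$, for all subgroups at once, gives an expansion.

Keeping the cells fixed by $\Delta$ amounts to the same construction for $\Omega'/\Delta$. The mark at a subgroup $H'$ receives contributions only from the $H'$-stable strata, and these can be chosen independently on each $H'$-orbit $O$. By the same induction, the mark is therefore $\prod_O(x^{|O|}+1-k_O)$, where $k_O$ is the number of equivariant maps $O\to\{0,\infty\}$. We have $k_O=0$ if $H'$ contains the inversion, and $k_O=2$ otherwise.

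Since $|C|$ is prime to $|G|$, dividing a cell of type $(H\times C',d)$ by $C$ gives a cell of type $(H,d)$ with the same stabilizer in $G$. By the orbit counting lemma, the new mark at $H$ is the average over $c\in C$ of the old marks at $H\times\langle c\rangle$. This gives the three formulas.
\end{proof}

For $\xi\in R$, let $\Sy(\xi)$ be the sum of its twists by all automorphisms of $\mu_m$. Let $\mu_m$ act on $E/H$ by translation, and put
\[
\vartheta=\sum_Hn_H\Sy([E/H]\,V_1)\in R.
\]
This is a combination of varieties with free action. The fixed locus of $E/H$ is everything if $\mu_m\subseteq H$ and is empty otherwise. Also $\sum_{H\supseteq\mu_m}n_H=(p-1)(q-1)$. Hence
\begin{equation}\label{eq:unit}
\Phi(\vartheta)=(p-1)^2(q-1)^2(1+z)^2\cdot2\eta,
\end{equation}
which is a unit times $\eta$.

\begin{lem}\label{lem:ann}
Take one of the three polynomials of Lemma~\ref{lem:expand}, with $H=G$ and $\Delta=1$. Let $f\in\Z[x]$ be its value for $S_1$ minus its value for $S_2$. Then $f=(x-1)f_1$ for some $f_1\in\Z[x]$, and $f_1(L)\vartheta=0$.
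\end{lem}
\begin{proof}
We have $f(1)=0$, since $S_1$ and $S_2$ have equally many orbits. The varieties attached to $S_1$ and $S_2$ are $G$-isomorphic by Ganz's lemma. So the difference of their expansions is a combination $\Xi$ of cells whose class is zero. By Lemma~\ref{lem:expand} and the properties of $\beta$, its polynomials satisfy
\begin{equation}\label{eq:Q}
mQ^1=f(x)\beta,\qquad Q^\Delta=0\quad\text{for }\Delta\ne1.
\end{equation}

Apply to $\Xi$ the additive map $W\mapsto\Sy[(E\times W)/G]$, where $\mu_m$ acts through $E$. A cell of type $(H,d)$ gives an equivariant $\Gm^d$-torsor over $E/H$. The group $\mu_m\cap H$ acts trivially on the base, and on the fibers through $d$ characters. By descent, the class of the torsor is $[E/H]\prod_iV_{a_i}$, for any extensions $a_i$ of these characters to $\mu_m$. If $d\ge1$, the action of $\mathrm{GL}_d(\Z)$ brings this to the form $[E/H]V_a(L-1)^{d-1}$. As $m$ is squarefree, two characters of $\mu_m\cap H$ with the same kernel differ by an automorphism of $\mu_m$ that does not change the action on $E/H$. So the image of a cell depends only on its type and on its stabilizer in $\mu_m$.

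By \eqref{eq:Q} and M\"obius inversion, the cells of a given type with a given nontrivial stabilizer in $\mu_m$ have total coefficient zero in $\Xi$. The cells of type $(H,d)$ with trivial stabilizer therefore have the same total coefficient in $m\Xi$ as $[G/H](x-1)^d$ has in $f(x)\beta$. This coefficient is zero for $d=0$. For $d\ge1$, the image of such a cell is $\Sy([E/H]V_1)(L-1)^{d-1}$. Thus $m\Xi$ is sent to $f_1(L)\vartheta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Let $F^\pm$ be the difference of the polynomials $w^\pm$ for $S_1$ and $S_2$, with $H=G$ and $\Delta=1$. We have
\[
\sum_Hn_H|G/H|^i=(p^i-1)(p^i-p)(q^i-1)(q^i-q),
\]
which vanishes for $i=0,1$ but not for $i=2$. Since $\log(e^{h}+1)=\log2+h/2+h^2/8+\cdots$, it follows that $F^+$ has a zero of order exactly two at $1$. The polynomial $F^-$ vanishes there to higher order, as each $S_i$ has more than two orbits. Its leading coefficient is $|S_2^G|-|S_1^G|=-m$.

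Let $I\subseteq\Z[x]$ be the annihilator of $\vartheta$, where $x$ acts as $L$. By Lemma~\ref{lem:ann}, a generator of $I\Q[x]$ vanishes to order at most one at $1$. If $\lambda\ne1$ is one of its roots, the first and third polynomials give $F^-(\lambda)=0$ and then $F^-(\lambda^r)=0$ for all primes $r\nmid m$. So $\lambda$ is zero or a root of unity. Hence there are an integer $N\ne0$, an exponent $c$ and a product $\pi$ of elements $\pi_a$ such that
\[
N\pi L^c(L-1)\vartheta=0.
\]

The polynomial $F^-/(x-1)$ lies in $I$ and is nonzero modulo $5$. So in the localization of $\Z[x]$ at $(5,x-1)$, the ideal $(N,F^-/(x-1))$ contains a power of the maximal ideal, and hence a power of $1+x+\dots+x^4$. Thus, for some $g\in\Z[x]$ with $5\nmid g(1)$, the element
\[
y_0=g(L)L^c(L-1)\vartheta
\]
is killed by a product $\pi_{a_1}\cdots\pi_{a_l}$. By \eqref{eq:unit}, $\Phi((L-1)y_0)$ is a unit times $\eta^3$. So $(L-1)y_0\ne0$ in $\bar R$, by Lemma~\ref{lem:eta}.

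It remains to pass to a single projective space. Let $y=\pi_{a_1}\cdots\pi_{a_j}y_0$, with $j$ maximal such that $(L-1)y\ne0$ in $\bar R$, and put $b=a_{j+1}$. After multiplying $y$ by a power of $mL$, the element $(L-1)\pi_by$ lies in the ideal of $R$ generated by the $V_a-(L-1)$. This ideal is killed by $V_1$, and $V_1y=(L-1)y$. Hence $(L-1)^2\pi_by=0$. The element $\pi_by$ is also killed by the product of the remaining factors, a polynomial in $L$ that does not vanish at $1$. So it is killed by some integer $e\ge1$. The polynomial $\sum_{i<2e}x^{bi}$ lies in the ideal $(e,(x-1)^2)$, and therefore $\pi_{2eb}\,y=0$.
\end{proof}

\subsection{A homeomorphism that changes the integral}

Let $K=\Ct$, and fix $t^{1/m}$. For $\gamma\in(m^{-1}\Z)^l$, division by $\rv(t^\gamma)$ identifies the definable subsets of $v^{-1}(\gamma)\subseteq\RV^l$ with the complex constructible subsets of $\Gm^l$ that are stable under the action of $\mu_m$ with weights $m\gamma$. Definable bijections correspond to equivariant piecewise isomorphisms, and every $\mu_m$-variety is piecewise of this form; see \cite[\S~4.3]{HL}.

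We use a version of the maps $h_m$ of \cite[\S~8]{HL} and \cite[\S~8]{FY}. For a doubly bounded weighted set $\bU$ in $\RV^l$, let $U_{\gamma,j}$ be the $\mu_m$-variety that corresponds to $\{u:v(u)=\gamma,\ m\nu(u)=j\}$, and put
\[
h(\bU)=\sum_{\gamma\in(m^{-1}\Z)^l}\ \sum_{j\in\Z}\,[U_{\gamma,j}]\,L^{-j}\in\bar R.
\]
This finite sum is additive. It is invariant under isomorphisms, because by (F1) these preserve the set of points with valuations in $m^{-1}\Z$. At such a point an aperture $\lambda$ takes a value in $m^{-1}\Z$, and in $\bar R$ we have
\begin{equation}\label{eq:tele}
1=L^{-m\lambda}+\sum_{i=1}^{m\lambda}V_iL^{-i}.
\end{equation}
So $h$ vanishes on $\mathbf J$. Multiplying a set by $\MM$ or by $\OO$ multiplies $h\circ\int^\diamond$ by the unit $1$ or $L$, respectively.

\begin{proof}[Proof of Theorem C(2)]
Take $y=[X]-[Y]$ and $a$ from Proposition~\ref{prop:class}. Then $X\times\PP^{a-1}$ and $Y\times\PP^{a-1}$ become equivariantly piecewise isomorphic after some variety $W$ is added to both. Adding $W$ to $X$ and $Y$, we may assume that they are piecewise isomorphic as they stand.

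Regard $X$ and $Y$ as disjoint definable subsets of $\RV^{n-1}$, each with finitely many valuations. By appending the inverse of the product of the coordinates, we arrange that the valuations of the coordinates add up to zero. By appending coordinates equal to $1$, we arrange that $a\mid n$ and $n-1\ge a+\dim(X\sqcup Y)$. Apply Lemma~\ref{lem:geom} to $(X,0)$ and to $(Y,0)$, with $\lambda=n/a$. The two terms containing $\PP^{a-1}$ are isomorphic, so
\[
(X,0)\sqcup(Y,n)\sim_{n-1}(X,n)\sqcup(Y,0).
\]
Let $A=\rv^{-1}(X\sqcup Y)\subseteq\VF^{n-1}$. Let $1_X$ and $1_Y$ be the characteristic functions of its two parts. By Theorem~A there is a diffeomorphism $\varphi:A\to A$ with
\[
v(\jcb\varphi(w))=n\big(1_Y(w)-1_X(\varphi(w))\big).
\]

Choose a definable polydisc $D\subseteq\VF^n$ around $0$ that contains the cone
\[
\Lambda=\{(s,sw): s\in\MM\mi0,\ w\in A\}.
\]
Let $B_X$ and $B_Y$ be the parts of $\Lambda$ where $v(s)\le1$ and $\rv(w)$ lies in $X$ and in $Y$, respectively. They are proper invariant. Put $A_1=D\mi B_Y$ and $A_2=D\mi B_X$. Define $F:A_1\to A_2$ to be the identity outside $\Lambda$, and on $\Lambda\mi B_Y$ put
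\[
F(s,sw)=(s',s'\varphi(w)),\qquad s'=t^{\,1_X(\varphi(w))-1_Y(w)}s.
\]
This maps the part of $\Lambda$ where $v(s)>1_Y(w)$ bijectively onto the part where $v(s)>1_X(w)$. As $\Lambda$ is clopen in $D\mi0$, the map $F$ is a diffeomorphism outside $0$. As $A$ is bounded, $F$ and $F^{-1}$ are continuous at $0$. The map $(s,w)\mapsto(s,sw)$ has Jacobian $s^{n-1}$, so
\[
v(\jcb F)=n\big(v(s')-v(s)\big)+v(\jcb\varphi)=0.
\]

Finally, $B_X$ is tiled by $X\times\{s\in\RV:0<v(s)\le1\}$ with weight $nv(s)$, and similarly for $B_Y$. Since $a\mid n$, we have $L^ny=y$. Therefore
\[
h\Big(\int^\diamond[A_1]-\int^\diamond[A_2]\Big)=y\sum_{i=1}^mV_iL^{-ni}=m(L-1)y\ne0.\qedhere
\]
\end{proof}

\end{document}
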